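\documentclass[twocolumn,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\d{{\rm d}}
\def\Smin{\Sigma_{\rm min}}

\title{Global neutrino parameter estimation with guaranteed coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a Bayesian global analysis of cosmological, tritium decay
and neutrinoless double beta decay data whose upper limits on the
neutrino mass are also frequentist confidence limits. For Gaussian
likelihoods this is proved at every experimental precision, for all
masses and all Majorana phases. With the customary uniform prior on the
phases the coverage can instead be arbitrarily close to zero. The new
limit matches the best possible frequentist test up to a factor
$\cos\psi$ in the errors. The angle $\psi$ is given in closed form, and
$\cos\psi>0.999$ for present $\Lambda$CDM data. These results follow
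from a two-sided, non-asymptotic bound on the coverage of credible
limits in curved Gaussian models. Present data give
$\sum m_\nu<0.102$ eV for the normal hierarchy in $\Lambda$CDM, with
both 95\% credibility and at least 95\% coverage.
\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have fixed the neutrino mass splittings at the
percent level, but the absolute scale is still known only through upper
limits. These come from cosmology, from tritium decay and, for Majorana
neutrinos, from neutrinoless double beta decay. Each probe measures a
different nonlinear function of the masses, and the last also depends
on two unknown phases.

Hannestad \cite{Hannestad} joined the three probes in a single Markov
Chain Monte Carlo analysis, with a logarithmic prior on the lightest
mass and uniform priors on the phases. He noted that the limit moves
with the prior, as did Host {\it et al.} \cite{Host} for KATRIN.
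Later Bayesian analyses \cite{Caldwell,Gariazzo,deSalas} have studied
this dependence numerically. The current frequentist global fits
\cite{Capozzi,NuFit} use asymptotic $\Delta\chi^2$ thresholds. The
Feldman--Cousins construction \cite{FC} has been applied to cosmology
alone \cite{Elbers,Chebat}. To our knowledge none of the combined
limits comes with a proof that it contains the true mass as often as
stated.

The available statistical theory does not supply such a proof. Credible
and confidence limits agree exactly for a location parameter with a
flat prior \cite{Lindley}. If that parameter is bounded, the credible
upper limit equals the CL$_s$ limit \cite{Read,Demortier}, and coverage
bounds for two-sided intervals are known \cite{Roe,Marchand}. For
nonlinear models, Welch and Peers \cite{Welch} showed that the Jeffreys
prior gives agreement asymptotically, with an error of unspecified sign
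and size at a given precision (see \cite{Datta,Fraser}). Priors which
induce coverage can also be sought numerically \cite{Muller}.

Here we bound the coverage of credible upper limits from both sides,
without any asymptotic expansion, for a general nonlinear Gaussian
model. We then use a convexity property of the neutrino observables to
write down a prior for which the global limit never undercovers. The
advance over earlier analyses is this guarantee, together with a bound
on what it costs. The numerical limits are close to the published
credible limits and are not tighter than the best of them.

Section II defines the model and the prior. Section III states and
proves the results and applies them to present and future data.
Section IV is a discussion.

\section{Methodology}

We assume three Majorana neutrinos and treat each hierarchy separately.
Let $m_L$ be the lightest mass, $u=m_L^2$ and $q_i=|U_{ei}|^2$. The
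observables are
\begin{align}
\Sigma&=m_1+m_2+m_3,\\
\beta&\equiv m_\beta^2=q_1m_1^2+q_2m_2^2+q_3m_3^2,\\
m_{\beta\beta}&=\left|q_1m_1+q_2m_2e^{i\phi_2}+q_3m_3e^{i\phi_3}\right|.
\end{align}
We use $\Sigma\ge\Smin$ as the mass parameter. The oscillation
parameters are taken as known, with rounded values \cite{Capozzi,NuFit}
$\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, a largest splitting of
$2.5\times10^{-3}$ eV$^2$, $\sin^2\theta_{12}=0.31$ and
$\sin^2\theta_{13}=0.022$. Then $\eta\equiv q_1-q_2-q_3=0.35$, and
$\Smin=0.0587$ eV (normal) or $0.0992$ eV (inverted).

The data are three independent Gaussian variables with known errors,
\begin{gather}
x_c\sim{\cal N}(\Sigma,\sigma_c^2),\qquad
x_\beta\sim{\cal N}(\beta,\sigma_\beta^2),\nonumber\\
x_\lambda\sim{\cal N}(\kappa\, m_{\beta\beta}^2,\sigma_\lambda^2).
\label{data}
\end{gather}
The measured double beta decay rate is converted to $x_\lambda$ with
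the smallest nuclear matrix element $M_{\rm min}$ that one is prepared
to allow, so that $\kappa=|M/M_{\rm min}|^2\ge1$ is unknown. The
laboratory likelihoods have the form used for the forecasts in
\cite{Hannestad}, and the cosmological one is the parabola fitted in
\cite{Chebat}. For Dirac neutrinos $x_\lambda$ is omitted.

Two properties of the laboratory signals are needed. First, $\beta$
differs from $u$ by a constant, so
\begin{equation}
\beta'\equiv\frac{\d\beta}{\d\Sigma}=\frac{2}{\sum_i m_i^{-1}}
\le\frac{2\Sigma}{9}.
\label{slope}
\end{equation}
This slope vanishes at $\Smin$ and increases with $\Sigma$.

The second concerns $h=q_1m_1-q_2m_2-q_3m_3$. The triangle inequality
gives $m_{\beta\beta}\ge h$, with equality at $\phi_2=\phi_3=\pi$ when
$h\ge0$ \cite{Vissani}. Using
$\d^2(m_im_j)/\d u^2=-(\Delta m^2_{ij})^2/[4(m_im_j)^3]$ we find
\begin{align}
2\frac{\d^2(h^2)}{\d u^2}={}&\frac{q_1q_2(\Delta m^2_{21})^2}{(m_1m_2)^3}
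+\frac{q_1q_3(\Delta m^2_{31})^2}{(m_1m_3)^3}\nonumber\\
&-\frac{q_2q_3(\Delta m^2_{32})^2}{(m_2m_3)^3}.
\end{align}
The second term exceeds the third in both hierarchies, because
$m_1<m_2$, $q_1/q_2>2$ and $(\Delta m^2_{32}/\Delta m^2_{31})^2<1.1$.
Hence $h^2$ is strictly convex in $u$ and has a single minimum, at
$u=u_1$.

In the normal hierarchy $h$ is negative at $u=0$ and positive at large
$u$, so the minimum is its only zero, $\sqrt{u_1}\simeq6.5$ meV. In the
inverted hierarchy $h\ge(q_1-1.02q_2-q_3)m_1>0$, and
$\sqrt{u_1}\simeq3$ meV. In both cases
\begin{equation}
\lambda\equiv h\big(\max(u,u_1)\big)^2\le m_{\beta\beta}^2
\end{equation}
for all phases. The function $\lambda$ is continuously differentiable,
convex and non-decreasing in $u$, and $\lambda/u\to\eta^2$. Therefore
\begin{equation}
\lambda'=\rho\,\beta',\qquad 0\le\rho\le\eta^2,
\label{rho}
\end{equation}
where $\rho=\d\lambda/\d u$ is non-decreasing. In particular both
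$\beta$ and $\lambda$ are convex in $\Sigma$.

We now define the analysis. Before looking at the data, choose a
reference mass $\Sigma_*>\Smin$. Any choice is valid, and a value
somewhat above the expected limit is convenient. Let $B(\Sigma)$ and
$\Lambda(\Sigma)$ equal $\beta$ and $\lambda$ up to $\Sigma_*$, and
follow their tangent lines beyond it. By convexity $B\le\beta$ and
$\Lambda\le\lambda$. The posterior is computed with the means
$(\Sigma,B,\Lambda)$ and the prior
\begin{equation}
p_*(\Sigma)=1+\sigma_c^2\left[\frac{\beta'(\Sigma_*)B'(\Sigma)}{\sigma_\beta^2}
+\frac{\lambda'(\Sigma_*)\Lambda'(\Sigma)}{\sigma_\lambda^2}\right].
\label{prior}
\end{equation}
The upper limit $U$ is the point above which the posterior has
probability $\alpha$. Table \ref{tab:priors} summarises the changes
from \cite{Hannestad}. An existing cosmological chain with a flat prior
on $\Sigma$ need only be cut at $\Smin$ and reweighted.

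\begin{table}
\begin{tabular}{lll}
\hline\hline
parameter & Ref.~\cite{Hannestad} & this work\\
\hline
mass scale & flat in $\log m_L$ & Eq.~(\ref{prior})\\
range of $m_L$ & 0.01--1 eV & $0$--$\infty$\\
$\phi_2,\phi_3$ & uniform & smallest rate, $\lambda$\\
\hline\hline
\end{tabular}
\caption{Treatment of the neutrino mass parameters.}
\label{tab:priors}
\end{table}

The prior rises from 1 at $\Smin$ to a constant beyond $\Sigma_*$. We
write this constant as $\sec^2\psi$. By Eqs.~(\ref{slope}) and
(\ref{rho}),
\begin{equation}
\tan\psi\le\frac29\,\sigma_c\Sigma_*
\left(\frac1{\sigma_\beta^2}+\frac{\eta^4}{\sigma_\lambda^2}\right)^{1/2}.
\label{psi}
\end{equation}

\section{Results}

\subsection{Coverage for an arbitrary prior}

We begin with a general model. The data $x\in\mathbb{R}^d$ are Gaussian
with unit covariance and mean $\mu(t)$, where $t$ runs from $a$ to
$b\le\infty$. The tangent $v=\d\mu/\d t$ is continuous, and any two
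tangents make an angle of at most $\psi<\pi/2$. Both $|v|$ and the
prior density $p$ are bounded above and away from zero. Put
\begin{equation}
K(s,t)=v(s)\cdot v(t),\qquad \omega=\frac{\alpha}{1-\alpha}.
\end{equation}
Fix $t_0\in(a,b)$ and let $g(t)$ be the probability that $U<t_0$ when
the true value is $t$. The coverage at $t_0$ is $1-g(t_0)$. We write
$\Phi$ for the standard normal distribution function.

\medskip\noindent{\bf Theorem 1.} {\it
(i) Suppose that for all $s$ and all $t<t_0<t'$
\begin{equation}
r_-\le\frac{K(s,t')\,p(t)}{K(s,t)\,p(t')}\le r_+ .
\label{ratio}
\end{equation}
Then, with $g(b)=0$ if $b=\infty$,
\begin{equation}
r_-\,\omega\le\frac{g(t_0)-g(b)}{g(a)-g(t_0)}\le r_+\,\omega .
\label{odds}
\end{equation}
(ii) For $t<t'$ and $D=|\mu(t')-\mu(t)|$,
\begin{equation}
D\cos\psi\le\Phi^{-1}(g(t))-\Phi^{-1}(g(t'))\le D .
\label{power}
\end{equation}
The upper bound holds for every rule for excluding $t_0$, Bayesian or
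not.}

\medskip\noindent{\it Proof.}
Let $L_t(x)$ be the density of the data and set
\begin{equation}
M_<=\int_a^{t_0}pL_t\,\d t,\qquad M_>=\int_{t_0}^bpL_t\,\d t .
\end{equation}
Let $C$ be the closed convex cone generated by the tangents. By
bilinearity and the triangle inequality, any two vectors in $C$ also
make an angle of at most $\psi$. The component of $\mu$ along a
nonzero vector in $C$ therefore grows at least linearly in $t$. It
follows that the posterior has all moments and that $F=\ln(M_>/M_<)$ is
smooth in $x$. The event $U<t_0$ is the set $A=\{F<\ln\omega\}$.

Write $\langle\cdot\rangle_<$ and $\langle\cdot\rangle_>$ for posterior
averages conditioned on the two sides of $t_0$. Since
$\nabla L_t=(\mu(t)-x)L_t$,
\begin{equation}
\nabla F=\langle\mu\rangle_>-\langle\mu\rangle_<
=\int_a^b W_x(s)\,v(s)\,\d s .
\label{grad}
\end{equation}
Here $W_x(s)\ge0$ is the probability that $s$ lies between two
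independent draws, one from each conditional posterior. Thus $\nabla F$
is a nonzero vector in $C$ at every $x$.

We prove (ii) first. The chord $c=\mu(t')-\mu(t)$ lies in $C$, so
$\nabla F\cdot(c-\zeta)\ge0$ whenever $|\zeta|\le D\cos\psi$. Hence
$x\in A$ implies $x-c+\zeta\in A$. Equivalently, $A-\mu(t)$ contains
the neighbourhood of radius $D\cos\psi$ of $A-\mu(t')$. The Gaussian
isoperimetric inequality \cite{Borell} states that enlarging a set by a
radius $R$ increases $\Phi^{-1}$ of its standard Gaussian measure by at
least $R$. This gives the lower bound, and shows that $g(t)\to0$ as
$t\to\infty$. The upper bound is the Neyman--Pearson lemma, for which
the optimal set is a half-space orthogonal to $c$.

For (i), write $x=(y,z)$ with the $z$ axis along $v(a)$. By
Eq.~(\ref{grad}), $\partial_zF\ge|\nabla F|\cos\psi>0$. At fixed $y$,
the ratio $M_>/M_<$ is a ratio of integrals of
$\exp[z(\mu_z(t)-\mu_z(t_0))]$ against positive weights. Since $\mu_z$
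is strictly increasing, it runs from $0$ to $\infty$ as $z$ runs over
the real line. Therefore $A=\{z<Z(y)\}$ for a smooth function $Z$, and
\begin{equation}
N(y)\equiv(-\nabla Z,1)=\left.\frac{\nabla F}{\partial_zF}\right|_{z=Z(y)} .
\end{equation}
In particular $|\nabla Z|\le\tan\psi$.

Now $g(t)$ is the mean of $\Phi[Z(Y+\mu_y(t))-\mu_z(t)]$ over a
standard normal vector $Y$. As $\nabla Z$ is bounded we may
differentiate under the mean, which gives
\begin{equation}
-g'(t)=\int\d y\;N(y)\cdot v(t)\;L_t(y,Z(y)).
\end{equation}
The integrand is positive. Put $k(y,t)=N(y)\cdot v(t)/p(t)$ and
integrate over $t$ on each side of $t_0$. On the surface $z=Z(y)$ we
have $M_>=\omega M_<$, so that
\begin{align}
g(t_0)-g(b)&=\omega\int\d y\,M_<\,\langle k\rangle_> ,\label{id1}\\
g(a)-g(t_0)&=\int\d y\,M_<\,\langle k\rangle_< ,\label{id2}
\end{align}
with all quantities evaluated on that surface.

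By Eq.~(\ref{grad}), $k(y,t)$ is a positive superposition over $s$ of
the functions $K(s,t)/p(t)$, with weights independent of $t$.
Condition (\ref{ratio}) then gives
$r_-k(y,t)\le k(y,t')\le r_+k(y,t)$ for $t<t_0<t'$. Averaging,
$r_-\langle k\rangle_<\le\langle k\rangle_>\le r_+\langle k\rangle_<$.
Inserting this in Eqs.~(\ref{id1}) and (\ref{id2}) proves (i).
\hfill$\square$

\medskip
For $b=\infty$, Eq.~(\ref{odds}) can be written
\begin{equation}
\alpha(r_-)\le\frac{g(t_0)}{g(a)}\le\alpha(r_+),\quad
\alpha(r)\equiv\frac{r\alpha}{1-\alpha+r\alpha}.
\label{window}
\end{equation}
For a prior of finite range, part (ii) shows that $g(b)$ is negligible
once $t_0$ is several standard deviations below $b$.

The constants cannot be improved in general. For $\mu(t)=t$ and a prior
which is constant except for a step at $t_0$, we have $r_-=r_+$ and
both bounds are equalities. With no step this is the known agreement
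with CL$_s$ \cite{Read,Demortier}.

For the Jeffreys prior $p=|v|$, the function $K(s,t)/p(t)$ lies between
$|v(s)|\cos\psi$ and $|v(s)|$. Hence
\begin{equation}
\alpha(\cos\psi)\le g(t_0)/g(a)\le\alpha(\sec\psi)\qquad(b=\infty).
\label{jeffreys}
\end{equation}
This is a non-asymptotic counterpart of the Welch--Peers theorem, with
an explicit error of order $\psi^2$. It does not fix the sign of the
error. The prior (\ref{prior}) does, as we show next.

\subsection{The global limit}

Apply Theorem 1 with $t=\Sigma$, $a=\Smin$, $b=\infty$ and
\begin{equation}
\mu=\left(\frac{\Sigma}{\sigma_c},\frac{B}{\sigma_\beta},
\frac{\Lambda}{\sigma_\lambda}\right).
\label{curve}
\end{equation}
The prior (\ref{prior}) is then $p_*(t)=\sigma_c^2K(\Sigma_*,t)$.

\medskip\noindent{\bf Theorem 2.} {\it
Let $U$ be the credible limit of Section II, for any errors, any
$\Sigma_*$ and any $0<\alpha<1$. For every true mass, including
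$\Sigma>\Sigma_*$, all Majorana phases and every $\kappa\ge1$,
\begin{equation}
{\rm Prob}(U\ge\Sigma)\ge1-\alpha .
\label{cover}
\end{equation}
In the model (\ref{curve}), for every tested value $t_0>\Smin$,
\begin{equation}
\alpha(\cos^2\psi)\le\frac{g(t_0)}{g(\Smin)}\le\alpha ,
\label{cls}
\end{equation}
and Eq.~(\ref{power}) holds with the angle $\psi$ of Section II.}

\medskip\noindent{\it Proof.}
All components of $v$ are non-negative and non-decreasing. So $K$ is
non-decreasing in each argument and
$1\le\sigma_c^2K\le\sec^2\psi$. For $s<t$,
\begin{equation}
\frac{K(s,t)}{\sqrt{K(s,s)K(t,t)}}\ge\sqrt{\frac{K(s,s)}{K(t,t)}}\ge\cos\psi ,
\end{equation}
so the hypotheses of Theorem 1 hold with this $\psi$.

For $j<k$ define the minors
\begin{equation}
J_{jk}(t,t')=v_j(t)v_k(t')-v_k(t)v_j(t').
\end{equation}
For $t\le t'$ they are, up to positive constants,
\begin{gather}
B'(t')-B'(t),\qquad \Lambda'(t')-\Lambda'(t),\nonumber\\
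B'(t)B'(t')\,[\rho(t')-\rho(t)],
\end{gather}
where $\rho$ is held constant beyond $\Sigma_*$. All three are
non-negative by Eqs.~(\ref{slope}) and (\ref{rho}).

Since $v$ is constant beyond $\Sigma_*$, it suffices to check
Eq.~(\ref{ratio}) for $s\le\Sigma_*$. The Binet--Cauchy identity gives
\begin{multline}
K(s,t)K(\Sigma_*,t')-K(s,t')K(\Sigma_*,t)\\
=\sum_{j<k}J_{jk}(s,\Sigma_*)\,J_{jk}(t,t')\ge0 .
\end{multline}
(This is the standard composition argument of total positivity
\cite{Karlin}.) It says that $r_+=1$ is admissible. The ratio in
Eq.~(\ref{ratio}) is also at least $p_*(t)/p_*(t')\ge\cos^2\psi$,
because $K(s,t')\ge K(s,t)$. Equation (\ref{window}) now gives
Eq.~(\ref{cls}).

Finally, let the true mass be $t_0>\Smin$, the case $t_0=\Smin$ being
trivial. We have $\beta\ge B$ and
$\kappa m_{\beta\beta}^2\ge\lambda\ge\Lambda$. The true mean is thus
$\mu(t_0)+\delta$, where $\delta$ has non-negative components. So does
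$\nabla F$, by Eq.~(\ref{grad}), and hence $x+\delta\in A$ implies
$x\in A$. The probability that $U<t_0$ is therefore at most
$g(t_0)\le\alpha$. \hfill$\square$

\medskip
The upper bound in Eq.~(\ref{cls}) is the CL$_s$ condition. A mass is
excluded when it is true at most $\alpha$ times as often as when the
spectrum is minimal. The lower bound shows that this allowance is
almost fully used when $\psi$ is small.

Equation (\ref{power}) with $t'=t_0$ controls the loss of sensitivity.
At equal error probability, our limit separates $t_0$ from any lighter
spectrum at least as well as the optimal test would if all errors were
multiplied by $\sec\psi$. The optimal test may be tuned to each pair of
masses, whereas our limit uses a single posterior.

The quantities $m_L$, $m_\beta$ and $\sum_iq_im_i\ge m_{\beta\beta}$
all increase with $\Sigma$. Their limits therefore hold simultaneously
with probability at least $1-\alpha$. If the hierarchy is unknown, the
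larger of the two limits is valid.

For comparison, a prior flat in $\Sigma$ has $r_-=1$ and
$r_+=\sec^2\psi$ in the model (\ref{curve}), so that
\begin{equation}
\alpha\le g(t_0)/g(\Smin)\le\alpha(\sec^2\psi).
\label{flat}
\end{equation}
It errs on the unsafe side of the CL$_s$ condition, by a bounded
amount.

\subsection{Neutrinoless double beta decay}

We have used the phases which minimise the rate, as experiments do when
they quote a limit on $m_L$ \cite{KLZ}. Averaging over the phases, as
in \cite{Hannestad,deSalas}, cannot give a guarantee.

\medskip\noindent{\bf Proposition 3.} {\it
Take independent uniform priors on the phases, $\kappa=1$, and a
continuous positive prior on $\Sigma$ on a compact interval. Let the
true mass $t_0$ lie inside that interval, with $u>u_1$, and let the
true phases be $\phi_2=\phi_3=\pi$. As $\sigma_\lambda\to0$ with the
other errors fixed, the coverage of the credible upper limit tends to
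zero.}

\medskip\noindent{\it Proof.}
Write $\sigma=\sigma_\lambda$ and $x_\lambda=\lambda(t_0)+\sigma\xi$,
and fix $\xi$, $x_c$ and $x_\beta$. The prior and the other two
likelihoods are bounded above and below on the interval. Up to such
factors the posterior weight is
\begin{equation}
G(t,\phi)=\exp\left[-\frac{(m_{\beta\beta}^2(t,\phi)-x_\lambda)^2}{2\sigma^2}\right].
\end{equation}

For $t=t_0+\sigma\tau$ with $\tau>0$, convexity gives
$m_{\beta\beta}^2\ge\lambda(t_0)+\sigma\tau\lambda'(t_0)$, and
$\lambda'(t_0)>0$. Thus $G$ is dominated by
$\exp[-\frac12\max(\tau\lambda'(t_0)-|\xi|,0)^2]$, which is integrable.
At fixed $\tau$, $G\to0$ unless $\phi_2=\phi_3=\pi$. The weight above
$t_0$ is therefore $o(\sigma)$.

Now choose $t_1<t_0$ in the interval, still with $u>u_1$. For some
$\epsilon>0$ and all phases in a neighbourhood of $(\pi,\pi)$,
\begin{equation}
m_{\beta\beta}^2(t_1,\phi)\le\lambda(t_0)-\epsilon,\qquad
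m_{\beta\beta}^2(t_0,\phi)\ge\lambda(t_0).
\end{equation}
On $[t_1,t_0]$ the function $m_{\beta\beta}^2$ has a Lipschitz constant
$\ell$ independent of $\phi$. It therefore equals $\lambda(t_0)$ at
some point of $[t_1+\epsilon/\ell,\,t_0]$. On an interval of length
$\sigma<\epsilon/\ell$ to the left of that point,
$G\ge\exp[-(\ell+|\xi|)^2/2]$. The weight below $t_0$ is thus at least
a constant times $\sigma$.

The posterior probability of $\Sigma>t_0$ tends to zero for every value
of the noise, and dominated convergence completes the proof.
\hfill$\square$

\medskip
This applies in particular to the priors of \cite{Hannestad}. The
failing point is not exotic, since it conserves CP.

\subsection{Present data}

For DESI DR2 and CMB data in $\Lambda$CDM we take $\sigma_c=0.043$ eV
\cite{Chebat} and $x_c=-0.036$ eV. These values reproduce the published
credible limit of 0.064 eV and the Feldman--Cousins limit of 0.053 eV
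\cite{Elbers}. For KATRIN \cite{KATRIN} we symmetrise the error and use
$x_\beta=-0.14$ eV$^2$ and $\sigma_\beta=0.14$ eV$^2$.

For KamLAND-Zen we use the fit $\Delta\chi^2=10.664S^2+7.412S$ of
\cite{Capozzi}, where $S=10^{26}\,{\rm yr}/T_{1/2}$. For the smallest
phenomenological matrix element in \cite{KLZ}, $S=1/3.8$ corresponds to
$m_{\beta\beta}=122$ meV. This gives $x_\lambda=-0.020$ eV$^2$ and
$\sigma_\lambda=0.017$ eV$^2$.

With $\Sigma_*=0.3$ eV, Eq.~(\ref{psi}) gives $\tan\psi<0.03$. Below
$\Sigma_*$ the prior and the laboratory likelihoods have a combined
logarithmic slope smaller than $1.2$ eV$^{-1}$ in magnitude, against
more than $50$ eV$^{-1}$ from cosmology. They move $U$ by less than
1 meV from the solution of
\begin{equation}
\Phi\!\left(\frac{x_c-U}{\sigma_c}\right)
=\alpha\,\Phi\!\left(\frac{x_c-\Smin}{\sigma_c}\right).
\end{equation}
The limits are listed in Table \ref{tab:limits}. The one on $m_L$ is
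close to the DESI credible limit of 0.023 eV \cite{Elbers}, so the
guarantee costs nothing appreciable. The Feldman--Cousins limits of
\cite{Chebat}, 0.020 and 0.019 eV, are lower, but that construction
does not impose the CL$_s$ condition.

\begin{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
Hierarchy & $\Sigma$ & $m_L$ & $m_\beta$ & $m_{\beta\beta}$\\
\hline
Normal & 0.102 & 0.023 & 0.025 & 0.024\\
Inverted & 0.134 & 0.024 & 0.055 & 0.055\\
\hline
\end{tabular}
\caption{Simultaneous 95\% upper limits in eV for $\Lambda$CDM, rounded
up.}
\label{tab:limits}
\end{table}

\subsection{Extended cosmological models and future constraints}

Suppose that other parameters, such as the dark energy equation of
state, shift the mean of a Gaussian data vector linearly. Integrating
them out with flat priors projects the data orthogonally to those
shifts. The distribution of the projected data does not depend on them,
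so the results above hold for all their values, with a larger
$\sigma_c$. If the projected mean is nonlinear in $\Sigma$, Theorem 1
and Eq.~(\ref{jeffreys}) apply to that curve, provided it meets the
angle condition.

The laboratory data matter more in such models. Qu {\it et al.}
\cite{Qu} find $\Sigma<0.152$ eV after marginalising over dark energy,
and $\Sigma<0.41$ eV from data chosen to be insensitive to the late
expansion. For illustration we represent these by Gaussians with
$x_c=0$ and $\sigma_c=0.078$ and $0.21$ eV.

Table \ref{tab:windows} shows the resulting bounds on the error ratio.
In the last row the probes have comparable weight and the curve
(\ref{curve}) turns by more than $50^\circ$. For the flat prior we can
then only bound the error by 15.4\%, while for the prior (\ref{prior})
it remains at most 5\%.

\begin{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
Data & $\Sigma_*$ (eV) & $\cos\psi\ge$ & $p_*$ (\%) & flat (\%)\\
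\hline
$\Lambda$CDM & 0.3 & 0.999 & 4.99--5 & 5--5.01\\
Dark energy free & 0.4 & 0.997 & 4.97--5 & 5--5.03\\
Late expansion free & 0.8 & 0.93 & 4.3--5 & 5--5.7\\
Same, future lab. & 0.8 & 0.53 & 1.5--5 & 5--15.4\\
\hline
\end{tabular}
\caption{Proven ranges of $g(t_0)/g(\Smin)$ for 95\% credible limits,
from Eqs.~(\ref{psi}), (\ref{cls}) and (\ref{flat}). The last row uses
the forecast errors of \cite{Hannestad}, $\sigma_\beta=0.025$ eV$^2$
and $\sigma_\lambda=0.01$ eV$^2$.}
\label{tab:windows}
\end{table}

\section{Discussion}

We have shown that a global neutrino analysis can be made Bayesian and
frequentist at once. With the prior (\ref{prior}) and the smallest
double beta decay rate, a single posterior gives upper limits on all
four mass observables with guaranteed coverage. No asymptotic argument
or calibration with simulated experiments is involved.

One angle, fixed by the experimental errors and the reference mass,
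controls the other properties of the limit. It bounds the overcoverage
in the sense of Eq.~(\ref{cls}), the loss of power against the optimal
test, and the possible undercoverage of the flat prior.

The guarantee is conditional on Eq.~(\ref{data}) and on the
cosmological model. It does not extend to Poisson data with very few
events, or to nuisance parameters with strongly nonlinear effects. We
have fixed the oscillation parameters, although the last step in the
proof of Theorem 2 covers any values for which $\Smin$ and the
laboratory signals are no smaller than assumed. We have also treated
only upper limits. Lower limits after a detection would need a separate
analysis.

The choice of prior has little effect today in $\Lambda$CDM, where one
probe dominates. It becomes important when laboratory experiments reach
the sensitivity of the more model-independent cosmological bounds,
which is also when a global analysis is most useful.

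\end{document}
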